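\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[On finiteness of $g$-vector fans]{On finiteness of $g$-vector fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

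\begin{abstract}
We show that the $\tau$-tilting finite algebras of a given dimension, over all fields together, have only finitely many $g$-vector fans. In particular, the number and the dimensions of their bricks are bounded in terms of the dimension of the algebra. We also show that $\tau$-tilting finiteness is constructible in families, and that it is open in flat families in which no idempotent splits. These are the analogues for bricks of Gabriel's results on finite representation type. They do not depend on the second brick-Brauer--Thrall conjecture.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: introduction}

In this paper, an algebra over a field is associative, unital and finite dimensional. The field is arbitrary unless we say otherwise.

A brick is a module whose endomorphism ring is a division ring. An algebra is $\tau$-tilting finite if and only if it has finitely many bricks up to isomorphism \cite{DIJ19}. This condition is the counterpart of finite representation type in $\tau$-tilting theory. However, it is much weaker. For instance, it holds for every local algebra, so $\tau$-tilting finite algebras can be wild, and they have moduli.

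Gabriel \cite{Gab75} proved that the representation-finite algebras form an open subset of the variety of $d$-dimensional algebras over an algebraically closed field. His argument also bounds the number of their indecomposable modules in terms of $d$ (see \cite[\S 7.4]{Bon13}). It rests on the second Brauer--Thrall theorem. The statement for bricks which would replace that theorem is the second brick-Brauer--Thrall conjecture of Mousavand: over an algebraically closed field, an algebra with infinitely many bricks should have infinitely many bricks of a single dimension. We refer to \cite{MP25} for its history. It is known when some rational ray lies outside the $g$-vector fan \cite{MP26}, and it is open in general.

Thus the classical argument leaves two questions open for bricks. Is the number of bricks of a $\tau$-tilting finite algebra bounded in terms of its dimension? If a Zariski dense set of members of a family are $\tau$-tilting finite, is the generic member $\tau$-tilting finite? We answer both questions affirmatively. The answers come from a uniform finiteness theorem for polytopes in $g$-vector fans, which also applies to algebras with infinitely many bricks.

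For an algebra $A$, let $\Si(A)$ be its $g$-vector fan in $K_0(\proj A)_\Rr$, and let $|\Si(A)|$ be the support of this fan. Suppose that $R$ is a commutative noetherian ring, that $\La$ is an $R$-algebra which is finitely generated as an $R$-module, and that $e_1,\ldots,e_n\in\La$ are idempotents. For $s\in\Spec R$, put $\La_s=\La\otimes_R\kappa(s)$ and
\[
\pi_s:\Rr^n\to K_0(\proj\La_s)_\Rr,\qquad (a_1,\ldots,a_n)\mapsto\sum_i a_i[e_i\La_s].
\]
The remaining terminology is recalled in Section \ref{sec: preliminaries}.

\begin{theorem}\label{thm: main}
With the above notation, let $P\subset\Rr^n$ be a polytope. Then
\[
S(P)=\{s\in\Spec R\mid \pi_s(P)\subset|\Si(\La_s)|\}
\]
is an open subset of $\Spec R$. Moreover, there are finitely many rational polyhedral cones $K_1,\ldots,K_q\subset\Rr^n$ with
\[
P\subset\bigcup_{j=1}^qK_j,
\]
such that for every $s\in S(P)$ and every $j$, the set $\pi_s(K_j)$ is contained in a single cone of $\Si(\La_s)$.
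\end{theorem}

The cones $K_j$ do not depend on $s$. We assume neither that $\La$ is flat nor that the $e_i$ are primitive. Remark \ref{rmk: polytope} explains why $P$ cannot be an arbitrary compact set. Applying Theorem \ref{thm: main} to a universal family over $\Zz$, we answer the first question. Below, $K_0(\proj A)$ is identified with $\Zz^n$ by numbering the indecomposable projective modules.

\begin{corollary}\label{cor: bounded}
Let $d$ be a positive integer.
\begin{enumerate}
\item Only finitely many fans occur as $\Si(A)$, where $A$ is a $\tau$-tilting finite algebra of dimension at most $d$ over some field.
\item There is a constant $C(d)$ such that every such algebra has at most $C(d)$ bricks and at most $C(d)$ torsion classes, and all its bricks and indecomposable $\tau$-rigid modules have dimension at most $C(d)$.
\end{enumerate}
\end{corollary}

In particular, only finitely many finite lattices occur as lattices of torsion classes of $d$-dimensional algebras. Schroll and Treffinger \cite{ST22} showed that an algebra whose bricks have bounded dimensions is $\tau$-tilting finite. By Corollary \ref{cor: bounded}, one bound works for all algebras of dimension $d$: a single brick of dimension larger than $C(d)$ forces infinitely many bricks.

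For the second question, let $\La_{\bar s}$ be the geometric fiber at $s$. Let $\ell(A)$ be the number of members of a complete set of primitive orthogonal idempotents of $A$. When $A$ is basic, this is the number of simple modules. Let $N(A)\in\Zz_{>0}\cup\{\infty\}$ be the number of basic support $\tau$-tilting $A$-modules.

\begin{corollary}\label{cor: open}
Let $R$ be a commutative noetherian ring and $\La$ be an $R$-algebra which is finitely generated as an $R$-module. Put
\[
S_{\rm fin}=\{s\in\Spec R\mid \La_{\bar s}\text{ is $\tau$-tilting finite}\}.
\]
\begin{enumerate}
\item If $\La$ is flat over $R$ and $\ell(\La_{\bar s})$ is independent of $s$, then $S_{\rm fin}$ is open, and $s\mapsto N(\La_{\bar s})$ is upper semicontinuous.
\item In general, $S_{\rm fin}$ is constructible.
\end{enumerate}
\end{corollary}

The assumption on $\ell$ in (1) cannot be dropped (see Remark \ref{rmk: examples}). We also compare characteristic zero with large characteristic, and an algebra with its associated graded algebra (see Corollaries \ref{cor: mod p} and \ref{cor: graded}).

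The behavior of silting complexes under change of rings has been studied before. Eisele \cite{Eis22} and Gnedin \cite{Gne22} lift silting complexes over complete local rings. Iyama and Kimura \cite{IK24} compare the torsion classes of the fibers of a noetherian algebra. Extensions of the base field are studied in \cite{BHK25}, where it is shown that they need not preserve $\tau$-tilting finiteness. Our lifting step is an elementary two-term version of these lifting results. What we add is that finitely many such lifts control a whole fan on a Zariski neighborhood. Obtaining a uniform bound from open conditions on the scheme of algebras is an idea familiar from \cite{Gab75} and from Schofield's bound for the global dimension \cite{Sch85}.

The proof of Theorem \ref{thm: main} goes as follows. We work with projective presentations instead of bricks. First, a polytope in $|\Si(A)|$ is covered by finitely many cones (see Proposition \ref{prop: finite cover}). Next, the fact that a rational cone lies in a single cone of $\Si(A)$ is witnessed by one map between projective modules. This map is a matrix subject to no equations, so it lifts to nearby algebras, and the lifts are still witnesses. Hence a finite cover which works at one point works on a neighborhood of that point. We conclude by the quasi-compactness of open subsets of $\Spec R$.

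Section \ref{sec: preliminaries} collects the facts on $g$-vector fans that we need. In Section \ref{sec: rigid cones}, we introduce rigid cones and study them under field extensions and in families. Section \ref{sec: finiteness} contains the proofs of Theorem \ref{thm: main} and of its corollaries.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Notation and conventions}

A polytope is the convex hull of a finite subset of a real vector space. It is not assumed to be rational. A rational polyhedral cone in $\Rr^n$ is the set of non-negative linear combinations of finitely many vectors in $\Zz^n$. It is allowed to contain lines. Finite intersections of such cones, and their preimages under linear maps defined over $\Zz$, are again rational polyhedral cones. The relative interior of a cone $\sigma$ is denoted by $\sigma^\circ$.

Let $A$ be an algebra over a field $k$. Modules are finitely generated right modules, and they are counted up to isomorphism. We write $D=\Hom_k(-,k)$, and $\nu=D\Hom_A(-,A)$ is the Nakayama functor. The group $K_0(\proj A)$ is free on the classes of the indecomposable projective modules. For a module $M$, we define a linear function $\langle-,M\rangle$ on $K_0(\proj A)_\Rr$ by
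\[
\langle[Q],M\rangle=\dim_k\Hom_A(Q,M)
\]
for projective modules $Q$. It depends only on the composition factors of $M$.

\subsection{Presilting complexes and $g$-vector fans}

A two-term complex is a complex $X=(X^{-1}\xrightarrow{f}X^0)$ of projective modules, viewed in the homotopy category. Its class, or $g$-vector, is $[X]=[X^0]-[X^{-1}]$. It is called presilting if $\Hom(X,X[1])=0$. This means that the linear map
\begin{equation}\label{eq: delta}
\begin{split}
\delta_f:\End_A(X^0)\oplus\End_A(X^{-1})&\to\Hom_A(X^{-1},X^0),\\
(a,b)&\mapsto af-fb,
\end{split}
\end{equation}
is surjective. A two-term presilting complex is silting if the number of its non-isomorphic indecomposable summands is the rank of $K_0(\proj A)$.

\begin{definition}[$g$-vector fan]
For a two-term presilting complex $X$, let $C(X)\subset K_0(\proj A)_\Rr$ be the cone generated by the classes of the indecomposable summands of $X$. The set of all these cones is denoted by $\Si(A)$, and their union is denoted by $|\Si(A)|$.
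\end{definition}

We use the following two theorems, which hold over any field.

\begin{theorem}[{\cite{AIR14}, \cite[\S 6]{DIJ19}}]\label{thm: fan}
Let $A$ be an algebra.
\begin{enumerate}
\item Every two-term presilting complex is a summand of a two-term silting complex. The classes of the non-isomorphic indecomposable summands of a two-term silting complex form a basis of $K_0(\proj A)$.
\item $\Si(A)$ is a simplicial fan. Its maximal cones correspond bijectively to the basic two-term silting complexes, and to the basic support $\tau$-tilting modules.
\item Every indecomposable $\tau$-rigid module is $H^0(X)$ for an indecomposable two-term presilting complex $X$, and $X$ is determined by $[X]$.
\end{enumerate}
\end{theorem}

Thus $N(A)$ is the number of maximal cones of $\Si(A)$. By definition, $A$ is $\tau$-tilting finite if $N(A)<\infty$.

\begin{theorem}[{\cite{DIJ19}, \cite[Theorem 4.7]{Asa21}}]\label{thm: finite}
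An algebra $A$ is $\tau$-tilting finite if and only if it has finitely many bricks. In this case:
\begin{enumerate}
\item $|\Si(A)|=K_0(\proj A)_\Rr$;
\item $A$ has exactly $N(A)$ torsion classes;
\item there is a bijection from the indecomposable $\tau$-rigid modules to the bricks which sends each module to one of its quotients.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk: count}
If $N$ cones of $\Si(A)$ cover $K_0(\proj A)_\Rr$, then $N(A)\leq N$. Indeed, an interior point of a maximal cone belongs to no other cone of the fan, so every maximal cone is one of the given cones.
\end{remark}

\subsection{Neighborhoods of cones}

For a two-term complex $X$ with differential $f$, put $tX=\ker(\nu f)$. For a projective module $Q$, there is a natural isomorphism $\Hom_A(Q,M)\simeq D\Hom_A(M,\nu Q)$. Hence the map $\Hom_A(X^0,M)\to\Hom_A(X^{-1},M)$ has kernel $\Hom_A(H^0(X),M)$ and cokernel $D\Hom_A(M,tX)$. It follows that
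\begin{equation}\label{eq: pairing}
\langle[X],M\rangle=\dim_k\Hom_A(H^0(X),M)-\dim_k\Hom_A(M,tX).
\end{equation}
When $M=H^0(Y)$ for a two-term complex $Y$, this cokernel is $\Hom(X,Y[1])$. Thus
\begin{equation}\label{eq: duality}
\Hom(X,Y[1])\simeq D\Hom_A(H^0(Y),tX).
\end{equation}

The neighborhoods in the next lemma were introduced by Asai \cite[\S 4]{Asa21}, and the sign computation goes back to \cite{Yur18, BST19}. We include the short proof.

\begin{lemma}\label{le: neighborhood}
Let $X$ be a two-term presilting complex. There is an open subset $W_X\subset K_0(\proj A)_\Rr$ containing $C(X)^\circ$ with the following property. If $Y$ is a two-term presilting complex and $C(Y)^\circ$ meets $W_X$, then $X\oplus Y$ is presilting.
\end{lemma}
\begin{proof}
Let $W_X$ be the set of $\theta$ such that $\langle\theta,M\rangle>0$ for every non-zero quotient $M$ of $H^0(X)$, and $\langle\theta,L\rangle<0$ for every non-zero submodule $L$ of $tX$. These modules have bounded lengths, so only finitely many inequalities are involved. Hence $W_X$ is open.

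Let $\theta=\sum a_i[X_i]\in C(X)^\circ$, where the $X_i$ are the non-isomorphic indecomposable summands of $X$ and all $a_i>0$. By \eqref{eq: duality}, $\Hom_A(H^0(X),tX)=0$. If $M$ is a non-zero quotient of $H^0(X)$, then $\Hom_A(M,tX_i)=0$ for all $i$, and $\Hom_A(H^0(X_i),M)\neq0$ for some $i$. Thus $\langle\theta,M\rangle>0$ by \eqref{eq: pairing}. If $L$ is a non-zero submodule of $tX$, then $\Hom_A(H^0(X_i),L)=0$ for all $i$, and $\Hom_A(L,tX_i)\neq0$ for some $i$. Thus $\langle\theta,L\rangle<0$. This shows $C(X)^\circ\subset W_X$.

Now let $\theta\in W_X\cap C(Y)^\circ$. Then $\theta\in W_X\cap W_Y$. The image $M$ of a non-zero map $H^0(X)\to tY$ would satisfy both $\langle\theta,M\rangle>0$ and $\langle\theta,M\rangle<0$. Hence $\Hom_A(H^0(X),tY)=0$, and in the same way $\Hom_A(H^0(Y),tX)=0$. By \eqref{eq: duality}, $X\oplus Y$ is presilting.
\end{proof}

\section{Rigid cones}\label{sec: rigid cones}

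In this section, $A$ is an algebra over a field $k$, and $e=(e_1,\ldots,e_n)$ is a sequence of idempotents of $A$. Define
\[
\pi_A:\Rr^n\to K_0(\proj A)_\Rr,\qquad(a_1,\ldots,a_n)\mapsto\sum_ia_i[e_iA].
\]
If $e$ is a complete set of primitive orthogonal idempotents, then $\pi_A$ is surjective. If in addition $A$ is basic, then $\pi_A$ is an isomorphism.

\begin{definition}[Rigid cone]\label{def: rigid}
A rational polyhedral cone $K\subset\Rr^n$ is \emph{rigid} for $(A,e)$ if $\pi_A(K)$ is contained in a cone of $\Si(A)$.
\end{definition}

For $g=(a_1,\ldots,a_n)\in\Zz^n$, put
\[
Q_A^+(g)=\bigoplus_{a_i>0}(e_iA)^{a_i},\qquad Q_A^-(g)=\bigoplus_{a_i<0}(e_iA)^{-a_i}.
\]
We use the same notation for an algebra over a commutative ring. A map $Q_A^-(g)\to Q_A^+(g)$ is a matrix with entries in the spaces $e_iAe_j$, and it is a two-term complex of class $\pi_A(g)$.

\begin{lemma}\label{le: witness}
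Let $K\subset\Rr^n$ be the cone generated by $g_1,\ldots,g_r\in\Zz^n$. Then $K$ is rigid for $(A,e)$ if and only if there are maps $f_j:Q_A^-(g_j)\to Q_A^+(g_j)$ such that $f_1\oplus\cdots\oplus f_r$ is presilting.
\end{lemma}
\begin{proof}
Suppose that $X=f_1\oplus\cdots\oplus f_r$ is presilting. Each $\pi_A(g_j)$ is the class of a summand of $X$, so $\pi_A(K)\subset C(X)$.

Conversely, suppose that $\pi_A(K)\subset C(T)$. By Theorem \ref{thm: fan} (1), we can assume that $T$ is silting, and then $\pi_A(g_j)=[Y_j]$ for some $Y_j\in\add T$. After removing contractible summands, the differential $h_j$ of $Y_j$ lies in the radical of the module category. Because $\delta_{h_j}$ is surjective, every map $Y_j^{-1}\to Y_j^0$ lies in the radical. Thus $Y_j^{-1}$ and $Y_j^0$ have no common non-zero summand. Comparing multiplicities in
\[
[Q_A^+(g_j)]-[Q_A^-(g_j)]=[Y_j^0]-[Y_j^{-1}],
\]
we find a projective module $Z_j$ with
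\[
Q_A^+(g_j)\simeq Y_j^0\oplus Z_j,\qquad Q_A^-(g_j)\simeq Y_j^{-1}\oplus Z_j.
\]
Take $f_j=h_j\oplus{\rm id}_{Z_j}$. Then $\bigoplus f_j$ is homotopy equivalent to $\bigoplus Y_j\in\add T$, so it is presilting.
\end{proof}

Idempotents may split after a field extension, and then even the dimension of $K_0(\proj A)_\Rr$ can change. Nevertheless, the rigid cones stay the same. The proof uses the openness of the orbit of a presilting complex, as in \cite{Pla13, DF15}.

\begin{lemma}\label{le: field extension}
Let $k\subset k'$ be a field extension. A rational polyhedral cone $K\subset\Rr^n$ is rigid for $(A,e)$ if and only if it is rigid for $(A\otimes_kk',e)$.
\end{lemma}
\begin{proof}
Choose generators $g_1,\ldots,g_r\in\Zz^n$ of $K$, and regard
\[
V=\prod_{j=1}^r\Hom_A(Q_A^-(g_j),Q_A^+(g_j))
\]
as an affine space over $k$. For $f=\bigoplus f_j$, the map $\delta_f$ in \eqref{eq: delta} depends linearly on $(f_j)\in V$, and its formation commutes with field extensions. Let $V^\circ\subset V$ be the open subscheme where it is surjective. By Lemma \ref{le: witness}, $K$ is rigid for $(A\otimes_kk',e)$ if and only if $V^\circ(k')\neq\emptyset$. Thus it is enough to show that $V^\circ$ has a $k$-point whenever it is non-empty.

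This is clear when $k$ is infinite. Suppose that $k$ is finite. The group
\[
G=\prod_{j=1}^r\Aut_A(Q_A^+(g_j))\times\Aut_A(Q_A^-(g_j))
\]
is the unit group of a finite dimensional algebra, so it is smooth and connected. It acts on $V$ and preserves $V^\circ$. At a point $(f_j)\in V^\circ(\bar k)$, the differential of the orbit map is $\bigoplus_j\delta_{f_j}$. It is surjective because each $f_j$ is presilting. Hence every orbit in $V^\circ(\bar k)$ is open. As $V$ is geometrically irreducible, there is only one such orbit. By Lang's theorem \cite{Lan56}, a homogeneous space under a smooth connected algebraic group over a finite field has a rational point. Thus $V^\circ(k)\neq\emptyset$.
\end{proof}

\begin{lemma}\label{le: open}
Let $R$, $\La$ and $e=(e_1,\ldots,e_n)$ be as in Theorem \ref{thm: main}, and let $K\subset\Rr^n$ be a rational polyhedral cone. Then
\[
\{s\in\Spec R\mid K\text{ is rigid for }(\La_s,e)\}
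\]
is open.
\end{lemma}
\begin{proof}
Choose generators $g_1,\ldots,g_r\in\Zz^n$ of $K$. Suppose that $K$ is rigid at a point $s$, with prime ideal $\mathfrak p$, and take maps $f_j$ over $\La_s$ as in Lemma \ref{le: witness}. Multiplying $f=\bigoplus f_j$ by a non-zero element of $R/\mathfrak p$ does not change the image of $\delta_f$. Hence we can clear denominators and assume that each $f_j$ is induced by a map
\[
F_j:Q_\La^-(g_j)\to Q_\La^+(g_j).
\]
Write $F=\bigoplus F_j:Q^-\to Q^+$, and let $E$ be the cokernel of
\[
\delta_F:\End_\La(Q^+)\oplus\End_\La(Q^-)\to\Hom_\La(Q^-,Q^+).
\]
The source and the target are finite direct sums of $R$-modules $e_i\La e_j$, which are direct summands of $\La$. Thus $E$ is a finitely generated $R$-module, and for every $u\in\Spec R$, the space $E\otimes_R\kappa(u)$ is the cokernel of $\delta_{F\otimes\kappa(u)}$. This space is zero for $u=s$. By Nakayama's lemma, it is zero for all $u$ in a neighborhood of $s$. For these $u$, the complex $F\otimes\kappa(u)$ is presilting, and $K$ is rigid for $(\La_u,e)$ by Lemma \ref{le: witness}.
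\end{proof}

\subsection{Polytopes versus rigid cones}

The fan $\Si(A)$ need not be locally finite, even at points of its support. However, it is finite along polytopes. For a polytope containing a neighborhood of the origin, this is Asai's theorem that a complete $g$-vector fan is finite \cite[Theorem 4.7]{Asa21}.

\begin{proposition}\label{prop: finite cover}
Every polytope $P\subset|\Si(A)|$ is covered by finitely many cones of $\Si(A)$.
\end{proposition}
\begin{proof}
We use induction on $\dim P$. There is nothing to prove when $\dim P\leq0$. Assume that $\dim P\geq1$. By compactness, it is enough to cover a neighborhood in $P$ of a given point $x\in P$.

Take a two-term presilting complex $X$ with $x\in C(X)^\circ$, and let $W_X$ be as in Lemma \ref{le: neighborhood}. Let $P'$ be the intersection of $P$ with a closed cube which is centered at $x$ and contained in $W_X$. Then $P'$ is a polytope of dimension $\dim P$, and it is a neighborhood of $x$ in $P$. Its relative boundary $\partial P'$ is a finite union of polytopes of smaller dimension. By induction, $\partial P'$ is covered by finitely many cones of $\Si(A)$. Passing to their faces, we find two-term presilting complexes $Y_1,\ldots,Y_m$ such that
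\[
\partial P'\subset\bigcup_{i=1}^mC(Y_i)^\circ
\]
and each $C(Y_i)^\circ$ meets $\partial P'$. Because $\partial P'\subset W_X$, each $X\oplus Y_i$ is presilting.

Every point of $P'$ lies on a segment from $x$ to some $y\in\partial P'$. If $y\in C(Y_i)^\circ$, then the convex cone $C(X\oplus Y_i)$ contains both ends of this segment. Hence $P'\subset\bigcup_iC(X\oplus Y_i)$.
\end{proof}

\begin{proposition}\label{prop: criterion}
For a polytope $P\subset\Rr^n$, we have $\pi_A(P)\subset|\Si(A)|$ if and only if $P$ is covered by finitely many cones which are rigid for $(A,e)$. In particular, for a field extension $k\subset k'$, this condition holds for $(A,e)$ if and only if it holds for $(A\otimes_kk',e)$.
\end{proposition}
\begin{proof}
Suppose that $\pi_A(P)\subset|\Si(A)|$. By Proposition \ref{prop: finite cover}, the polytope $\pi_A(P)$ is covered by finitely many cones $\sigma_i\in\Si(A)$. The preimages $\pi_A^{-1}(\sigma_i)$ are rational polyhedral cones. They are rigid and they cover $P$. The converse follows from Definition \ref{def: rigid}, and the last claim follows from Lemma \ref{le: field extension}.
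\end{proof}

\section{Finiteness of $g$-vector fans and its corollaries}\label{sec: finiteness}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $S(P)$ is empty, take $q=1$ and $K_1=\Rr^n$. Otherwise, let $s\in S(P)$. By Proposition \ref{prop: criterion}, there is a finite set $\mathcal L_s$ of rational polyhedral cones which cover $P$ and are rigid for $(\La_s,e)$. By Lemma \ref{le: open}, there is an open neighborhood $U_s$ of $s$ such that all cones in $\mathcal L_s$ are rigid for $(\La_u,e)$ whenever $u\in U_s$. Then $U_s\subset S(P)$ by Proposition \ref{prop: criterion}. Hence $S(P)$ is open.

Because $R$ is noetherian, there are $s_1,\ldots,s_m\in S(P)$ such that
\[
S(P)=U_{s_1}\cup\cdots\cup U_{s_m}.
\]
Let $K_1,\ldots,K_q$ be all the intersections $L_1\cap\cdots\cap L_m$ with $L_i\in\mathcal L_{s_i}$. These are rational polyhedral cones. They cover $P$ because each $\mathcal L_{s_i}$ does. Given $s\in S(P)$, choose $i$ with $s\in U_{s_i}$. Every $K_j$ is contained in a member of $\mathcal L_{s_i}$, and this member is rigid for $(\La_s,e)$. Thus $\pi_s(K_j)$ is contained in a cone of $\Si(\La_s)$.
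\end{proof}

\begin{remark}\label{rmk: polytope}
Theorem \ref{thm: main} fails for compact sets, even when $R$ is a field. Let $A$ be the product of the Kronecker algebra and $k$, and number the projective modules so that the factor $k$ comes last and the vectors $(j+1,-j,0)$, $j\geq1$, span rays of $\Si(A)$. The points
\[
\Big(\frac{j+1}{j^2},-\frac1j,1\Big),\qquad j\geq1,
\]
together with their limit $(0,0,1)$, form a compact subset of $|\Si(A)|$. No finite set of cones of $\Si(A)$ covers it.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: bounded}]
We show (1) first. Replacing an algebra by its basic algebra does not change the fan and does not increase the dimension. A basic algebra has at most as many simple modules as its dimension. Hence it is enough to fix $d$ and $n$, and to consider basic algebras of dimension exactly $d$ with $n$ simple modules.

Consider the following data on a free module with a fixed basis of $d$ elements: an associative multiplication, a unit element, and $n$ idempotents. These data are given by finitely many coordinates subject to polynomial equations over $\Zz$. Thus they are parametrized by a finitely generated $\Zz$-algebra $R$, over which there is a universal algebra $\La$ with idempotents $e_1,\ldots,e_n$. Apply Theorem \ref{thm: main} to $P=[-1,1]^n$. We obtain cones $K_1,\ldots,K_q$ which depend only on $d$ and $n$. They cover $P$, and hence they cover $\Rr^n$. The union of those of dimension $n$ is closed and dense. Discarding the others, we can assume that $\dim K_j=n$ for all $j$.

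Let $A$ be a basic $\tau$-tilting finite algebra of dimension $d$ over a field $k$, with $n$ simple modules. Choose a basis of $A$ and a complete set $e$ of primitive orthogonal idempotents. This defines a homomorphism $R\to k$. If $s\in\Spec R$ is its kernel, then $(A,e)\simeq(\La_s\otimes_{\kappa(s)}k,e)$. By Theorem \ref{thm: finite} (1), $\pi_A(P)\subset|\Si(A)|$. Hence $s\in S(P)$ by Proposition \ref{prop: criterion}. Thus each $K_j$ is rigid for $(\La_s,e)$, and it is rigid for $(A,e)$ by Lemma \ref{le: field extension}.

Identify $K_0(\proj A)_\Rr$ with $\Rr^n$ by $\pi_A$, and let $\sigma$ be a maximal cone of $\Si(A)$. Any $x\in\sigma^\circ$ lies in some $K_j$. This $K_j$ is contained in a cone of $\Si(A)$, which has to be $\sigma$ because it contains $x$. Taking closures, we get
\[
\sigma=\bigcup_{K_j\subset\sigma}K_j.
\]
Each $K_j$ lies in exactly one maximal cone. Therefore $\Si(A)$ is determined by a partition of $\{1,\ldots,q\}$. This shows (1).

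For (2), let $A$ be any $\tau$-tilting finite algebra of dimension at most $d$. By (1), there is a number $c$, depending only on $d$, with the following properties: $\Si(A)$ has at most $c$ cones, and the primitive generator $(a_1,\ldots,a_n)$ of each ray satisfies $\sum|a_i|\leq c$. By Theorems \ref{thm: fan} and \ref{thm: finite}, $A$ has at most $c$ torsion classes, at most $c$ indecomposable $\tau$-rigid modules, and at most $c$ bricks.

Let $M=H^0(X)$ be an indecomposable $\tau$-rigid module, with $X$ indecomposable and presilting. Then $[X]=(a_1,\ldots,a_n)$ is the primitive generator of a ray. As in the proof of Lemma \ref{le: witness}, we can assume that $X^0$ and $X^{-1}$ have no common non-zero summand. Then $X^0$ is a sum of $\sum_{a_i>0}a_i\leq c$ indecomposable projective modules, so $\dim_kM\leq cd$. Every brick is a quotient of such a module $M$ by Theorem \ref{thm: finite} (3). Hence we can take $C(d)=cd$.
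\end{proof}

\begin{remark}\label{rmk: effective}
The constant $C(d)$ comes from quasi-compactness, and the proof gives no value for it. The argument also does not produce a family of bricks of one dimension when $A$ is $\tau$-tilting infinite. Thus it does not settle the second brick-Brauer--Thrall conjecture.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: open}]
First, suppose that $\La$ is flat. Working locally, we can assume that $\La$ is free of positive rank. For $n\geq1$, let $I_n\to\Spec R$ be the scheme parametrizing $n$-tuples of orthogonal idempotents of $\La$ whose sum is $1$. It is a closed subscheme of an affine space over $R$. Such tuples lift modulo nilpotent ideals, so $I_n$ is smooth over $R$. Let $J_n\subset I_n$ be the open subset where all $n$ idempotents are non-zero. Then $p:J_n\to\Spec R$ is smooth, and hence it is an open map. Its image is
\begin{equation}\label{eq: image}
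\{s\in\Spec R\mid\ell(\La_{\bar s})\geq n\}.
\end{equation}
The pullback of $\La$ to $I_n$ carries tautological idempotents $e=(e_1,\ldots,e_n)$.

For (1), let $n$ be the constant value of $\ell(\La_{\bar s})$. Let $s\in S_{\rm fin}$ and $N=N(\La_{\bar s})$. A complete set of primitive orthogonal idempotents of $\La_{\bar s}$ is a geometric point of $J_n$. Let $y\in J_n$ be its image. The preimages $L_1,\ldots,L_N\subset\Rr^n$ of the maximal cones of $\Si(\La_{\bar s})$ are rigid, and they cover $\Rr^n$ by Theorem \ref{thm: finite} (1). By Lemma \ref{le: field extension}, they are rigid at $y$. By Lemma \ref{le: open}, they are rigid at all points of an open neighborhood $U\subset J_n$ of $y$.

The set $p(U)$ is an open neighborhood of $s$. Let $u\in p(U)$. The fiber of $U$ over $u$ is non-empty and of finite type, so it has a point with values in $\overline{\kappa(u)}$. This point gives $n$ non-zero orthogonal idempotents of $A=\La_{\bar u}$ whose sum is $1$. They are primitive because $\ell(A)=n$, so $\pi_A$ is surjective. By Lemma \ref{le: field extension}, each $\pi_A(L_i)$ lies in a cone of $\Si(A)$. Thus $N$ cones of $\Si(A)$ cover $K_0(\proj A)_\Rr$. By Remark \ref{rmk: count}, $N(\La_{\bar u})\leq N$. This shows (1).

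For (2), by generic freeness and noetherian induction, $\Spec R$ is a finite union of locally closed affine subschemes over which $\La$ is free. The sets \eqref{eq: image} are open in each of these subschemes, and $\ell(\La_{\bar s})$ is bounded by the rank. Hence we can subdivide further so that $\ell(\La_{\bar s})$ is constant on each piece. By (1), $S_{\rm fin}$ meets each piece in an open subset. Thus it is constructible.
\end{proof}

\begin{remark}\label{rmk: examples}
1. Openness fails when idempotents split. Let $A$ be the Kronecker algebra over $k$ and $\La=k[z]\cdot1+zA[z]\subset A[z]$. This algebra is free over $k[z]$. Its fiber at $z=0$ is local, and hence $\tau$-tilting finite. All other fibers are Kronecker algebras, which are $\tau$-tilting infinite.

2. In Corollary \ref{cor: open} (1), $S_{\rm fin}$ need not be closed. Let $R=k[z]$ and
\[
\La=\begin{pmatrix}R[x]/(x^2)&R^2\\0&R\end{pmatrix},\qquad\text{where $x$ acts on $R^2$ by }\begin{pmatrix}0&z\\0&0\end{pmatrix}.
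\]
For $z\neq0$, the fiber is given by one arrow and one loop of square zero. It is a string algebra without bands, so it is representation-finite. The fiber at $z=0$ has the Kronecker algebra as a quotient.
\end{remark}

\begin{corollary}\label{cor: mod p}
Let $\La$ be a ring which is finitely generated as an abelian group. Then the following are equivalent.
\begin{enumerate}
\item $\La\otimes_\Zz\overline\Qq$ is $\tau$-tilting finite.
\item $\La\otimes_\Zz\overline\Ff_p$ is $\tau$-tilting finite for infinitely many primes $p$.
\item $\La\otimes_\Zz\overline\Ff_p$ is $\tau$-tilting finite for all but finitely many primes $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
A constructible subset of $\Spec\Zz$ is either a finite set of closed points or the complement of such a set. Apply Corollary \ref{cor: open} (2).
\end{proof}

The last corollary is analogous to the degeneration criteria of Gabriel \cite{Gab75} and Geiss \cite{Gei95} for finite and tame representation type.

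\begin{corollary}\label{cor: graded}
Let $A$ be an algebra over a field $k$ with radical $J$, and let $\gr A=\bigoplus_{i\geq0}J^i/J^{i+1}$. Then $N(A)\leq N(\gr A)$. In particular, if $\gr A$ is $\tau$-tilting finite, then so is $A$.
\end{corollary}
\begin{proof}
We can assume that $N=N(\gr A)$ is finite. Let $e$ be a complete set of $n$ primitive orthogonal idempotents of $A$. Put $J^i=A$ for $i\leq0$, and consider the Rees algebra
\[
\La=\bigoplus_{i\in\Zz}J^iz^{-i}\subset A[z,z^{-1}].
\]
It is a finitely generated $k[z]$-module, and it contains $e$. Its fiber at $z=0$ is $\gr A$, and its generic fiber is $A\otimes_kk(z)$. By Theorem \ref{thm: finite} (1), there are $N$ cones which cover $\Rr^n$ and are rigid for $(\gr A,e)$. They are rigid for the generic fiber by Lemma \ref{le: open}, and hence for $(A,e)$ by Lemma \ref{le: field extension}. Because $\pi_A$ is surjective, the claim follows from Remark \ref{rmk: count}.
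\end{proof}

\begin{thebibliography}{BHK25}

\bibitem[AIR14]{AIR14}
T.~Adachi, O.~Iyama, and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[Asa21]{Asa21}
S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021), 107615.

\bibitem[Bon13]{Bon13}
K.~Bongartz, \emph{On representation-finite algebras and beyond}, arXiv:1301.4088.

\bibitem[BHK25]{BHK25}
E.~D. B{\o}rve, E.~J. Hanson, and M.~Kaipel, \emph{Bricks and $\tau$-tilting theory under base field extensions}, arXiv:2508.01040.

\bibitem[BST19]{BST19}
T.~Br\"ustle, D.~Smith, and H.~Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. \textbf{354} (2019), 106746.

\bibitem[DIJ19]{DIJ19}
L.~Demonet, O.~Iyama, and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), no.~3, 852--892.

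\bibitem[DF15]{DF15}
H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.

\bibitem[Eis22]{Eis22}
F.~Eisele, \emph{Bijections of silting complexes and derived Picard groups}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 1008--1060.

\bibitem[Gab75]{Gab75}
P.~Gabriel, \emph{Finite representation type is open}, in Representations of Algebras, Lecture Notes in Math. \textbf{488}, Springer, 1975, 132--155.

\bibitem[Gei95]{Gei95}
C.~Geiss, \emph{On degenerations of tame and wild algebras}, Arch. Math. (Basel) \textbf{64} (1995), 11--16.

\bibitem[Gne22]{Gne22}
W.~Gnedin, \emph{Silting theory under change of rings}, preprint, 2022.

\bibitem[IK24]{IK24}
O.~Iyama and Y.~Kimura, \emph{Classifying subcategories of modules over Noetherian algebras}, Adv. Math. \textbf{446} (2024), 109631.

\bibitem[Lan56]{Lan56}
S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

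\bibitem[MP25]{MP25}
K.~Mousavand and C.~Paquette, \emph{On the bricks (Schur representations) of finite dimensional algebras}, arXiv:2508.11789.

\bibitem[MP26]{MP26}
K.~Mousavand and C.~Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[Pla13]{Pla13}
P.-G. Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. IMRN (2013), no.~10, 2368--2420.

\bibitem[Sch85]{Sch85}
A.~H. Schofield, \emph{Bounding the global dimension in terms of the dimension}, Bull. London Math. Soc. \textbf{17} (1985), 393--394.

\bibitem[ST22]{ST22}
S.~Schroll and H.~Treffinger, \emph{A $\tau$-tilting approach to the first Brauer--Thrall conjecture}, Proc. Amer. Math. Soc. \textbf{150} (2022), 4567--4574.

\bibitem[Yur18]{Yur18}
T.~Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. \textbf{23} (2018), 35--47.

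\end{thebibliography}

\end{document}
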